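\documentclass[12pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title[Codimension asymptotics of $G$-simple algebras]{A Short Proof of the Codimension Asymptotics of $G$-Simple Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

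\begin{abstract}
Let $G$ be a finite group and let $A$ be a finite dimensional $G$-simple algebra over an algebraically closed field of characteristic zero. Karasik and Shpigelman proved that the graded codimensions of $A$ are asymptotic to $\alpha n^{\frac{1-\dim A_e}{2}}(\dim A)^n$, and computed $\alpha$ for elementary gradings. We give a short proof of both results which treats all gradings at once. It needs no generators for the invariants of $A$ and no earlier theorem on codimension growth. It also gives a formula for $\alpha$ for every $G$-simple algebra, and corrects a factor in the stated value for elementary gradings.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The polynomial identities of an associative algebra $A$ over a field $F$ of characteristic zero can rarely be listed, so one usually measures them instead. The standard measure is Regev's codimension sequence \cite{Re1}: $c_n(A)$ is the dimension of the space of multilinear polynomials in $n$ variables modulo the identities of $A$. For a PI algebra the limit of $\sqrt[n]{c_n(A)}$ exists and is an integer, by a theorem of Giambruno and Zaicev (see \cite{GZ}). If $A$ has a unit, Berele and Regev \cite{Be,BeR} showed further that $c_n(A)\sim\alpha n^bd^n$. Here and below, $\sim$ means that the ratio of the two sides tends to $1$. These theorems do not provide the values of $\alpha$ and $b$.

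For matrix algebras the values were found by Regev \cite{Re3}. His proof compares $c_n$ with the dimension of a space of invariants. It rests on the Procesi--Razmyslov description of matrix invariants by traces, on Formanek's work on generic matrices \cite{F1}, and on the asymptotics of sums over Young diagrams \cite{Re2}.

Now let $A=\bigoplus_{g\in G}A_g$ be graded by a finite group $G$ with identity element $e$. Write $P_n^G$ for the span of the monomials $x_{\sigma(1),g_1}\cdots x_{\sigma(n),g_n}$, where $\sigma\in S_n$ and $g_1,\dots,g_n\in G$. A polynomial is a graded identity of $A$ if it vanishes whenever each $x_{i,g}$ is replaced by an element of $A_g$. The graded codimension $c_n^G(A)$ is the dimension of $P_n^G$ modulo such identities. We consider algebras which are \emph{$G$-simple}, meaning that $A^2\neq0$ and that $0$ and $A$ are the only graded ideals. There are two basic families.
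\begin{enumerate}
\item \textbf{Fine gradings.} These are the twisted group algebras $F^\mu H=\bigoplus_{h\in H}Fb_h$ with $H\le G$ and $\deg b_h=h$. Their codimension asymptotics were found by Aljadeff and Kanel-Belov \cite{AK}.
\item \textbf{Elementary gradings.} A vector $\mathfrak g=(g_1,\dots,g_m)\in G^m$ grades $M_m(F)$ by $\deg e_{ij}=g_i^{-1}g_j$. Haile and Natapov \cite{HN} settled the case in which $\mathfrak g$ lists each element of $G$ once.
\end{enumerate}

The general case was solved by Karasik and Shpigelman \cite{KS}, confirming a conjecture of Aljadeff, Haile and Natapov. The purpose of this paper is to give a simpler proof of their two theorems. For positive integers $m_1,\dots,m_k$ put $m=\sum m_i$, $a=\sum m_i^2$ and
\[
\beta=m^{\frac a2+2}\left(\frac1{\sqrt{2\pi}}\right)^{m-1}\left(\frac12\right)^{\frac{a-1}2}\prod_{i=1}^k1!\,2!\cdots(m_i-1)!\,.
\]

\begin{thmA}
Let $F$ be a field of characteristic zero, and let $A=M_m(F)$ carry the elementary grading given by a vector $\mathfrak g$ whose distinct entries have multiplicities $m_1,\dots,m_k$. Let $H_{\mathfrak g}$ be the group of all $g\in G$ such that $(gg_1,\dots,gg_m)$ is a rearrangement of $\mathfrak g$. Then $\dim A_e=a$ and
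\[
c_n^G(A)\sim\frac{\beta}{|H_{\mathfrak g}|}\,n^{\frac{1-\dim A_e}2}(\dim A)^n .
\]
\end{thmA}

\begin{thmB}
Let $A$ be a finite dimensional $G$-simple algebra over an algebraically closed field of characteristic zero. Then there is a constant $\alpha>0$ such that
\[
c_n^G(A)\sim\alpha\,n^{\frac{1-\dim A_e}2}(\dim A)^n .
\]
In the notation of Section \ref{sec:simple}, $\alpha=|H|\beta/\nu$, where $\nu$ is the number of connected components of the group of unitary graded automorphisms.
\end{thmB}

The value of $\alpha$ in Theorem B is left undetermined in \cite{KS}.

\begin{rem*}
The constant of Theorem A, as printed in Section 6 of the arXiv version of \cite{KS}, has an additional factor $\prod_im_i^{-1/2}$. (The statement in the introduction there also differs in two exponents.) This is a slip in a final simplification: the intermediate formulas of that paper multiply out to the constant given here. With the additional factor the theorem would contradict Regev's formula already for $M_2(F)$; see Example \ref{ex:regev}.
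\end{rem*}

The proof in \cite{KS} follows Regev's program. For elementary gradings it finds a spanning set of the invariants, and uses Formanek's theorems \cite{F1,F2} to obtain one element which multiplies every invariant into the span of single traces. Two further estimates lead from there to graded polynomials, and the invariants are counted by means of \cite{Re2,BR}. Fine gradings need a separate argument. For a general $G$-simple algebra only the order of growth is obtained, and the existence of $\alpha$ is taken from \cite{Sh}.

We keep the idea of Formanek and Regev, which is to compare with invariants and to discard the Young diagrams with a short last row. The new observation is that a single multiplier is not needed. It is enough that an equivariant map of degree $r$ becomes a graded polynomial after multiplication by $O(r)$ determinants, because almost all boxes of a typical diagram lie in columns of full height. By Hilbert's finiteness theorem, this linear bound follows as soon as each map is cleared by \emph{some} power of the determinant. That qualitative statement has a short proof which does not involve knowing the invariants.

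The tools are borrowed. The absorption of traces by alternating polynomials is Razmyslov's device (see \cite{Ra}). The use of the Stone--Weierstrass theorem in place of a first fundamental theorem follows Schrijver \cite{Sc}. Counting tensor invariants by Laplace's method on a compact group is also well known; see \cite{Bi,ST}. Apart from textbook facts, the only result we quote in the proof is the classification of $G$-simple algebras.

\section{Getting started}\label{sec:start}

In this section we view graded polynomials as maps and introduce the spaces with which they will be compared. Let $A$ be a finite dimensional $G$-graded algebra with $1$. Put $d=\dim A$, and let $\pr_g:A\to A_g$ be the projections.

\begin{defn}
The \emph{graded polynomial maps} $A^r\to A$ are the elements of the unital algebra generated, under pointwise operations, by the maps $(x_1,\dots,x_r)\mapsto\pr_g(x_i)$. We write $C_n$ for the space of multilinear graded polynomial maps $A^n\to A$.
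\end{defn}

These maps are spanned by monomials. Hence they are closed under applying $\pr_g$, under substitution into one another, and under taking multihomogeneous components. They include the coordinates $x_i=\sum_g\pr_g(x_i)$.

\begin{lem}
$\dim C_n=c_n^G(A)$.
\end{lem}

\begin{proof}
The substitution $x_{i,g}\mapsto\pr_g(x_i)$ maps $P_n^G$ onto $C_n$. As the $x_i$ range over $A$, the elements $\pr_g(x_i)$ range independently over the spaces $A_g$. So the kernel consists exactly of the graded identities in $P_n^G$.
\end{proof}

Let $K$ be a group of automorphisms of $A$ which preserve each $A_g$. A map $f:A^r\to A$ is \emph{equivariant} if $f(\varphi x_1,\dots,\varphi x_r)=\varphi f(x_1,\dots,x_r)$ for all $\varphi\in K$. Let $I_n$ be the space of equivariant multilinear maps $A^n\to A$, and put $t_n=\dim I_n$. Graded polynomial maps are equivariant, so $C_n\subseteq I_n$.

We choose $K$ in Section \ref{sec:simple} and find the asymptotics of $t_n$ in Section \ref{sec:inv}. In Sections \ref{sec:maps} and \ref{sec:codim} we show that $I_n/C_n$ is negligible.

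\section{Finite dimensional $G$-simple algebras}\label{sec:simple}

We recall the classification, and use it to pass to the complex numbers.

\begin{thm}[Bahturin, Sehgal and Zaicev \cite{BSZ}]
Every finite dimensional $G$-simple algebra over an algebraically closed field $F$ of characteristic zero is graded isomorphic to
\[
A=F^\mu H\otimes M_m(F),\qquad\deg(b_h\otimes e_{ij})=g_i^{-1}hg_j,
\]
for some subgroup $H\le G$, some $2$-cocycle $\mu:H\times H\to F^\times$ and some $(g_1,\dots,g_m)\in G^m$.
\end{thm}

Conjugation by $\sum_ib_{h_i}\otimes e_{ii}$ replaces each $g_i$ by $h_ig_i$. We may therefore assume that entries in the same coset $Hg$ are equal, and that equal entries are adjacent. Let $m_1,\dots,m_k$ be their multiplicities. We identify $M_m(F)$ with $1\otimes M_m(F)$. Then $A_e$ is the block diagonal algebra
\[
A_e=M_{m_1}(F)\times\dots\times M_{m_k}(F),\qquad\dim A_e=a,\qquad d=|H|m^2 .
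\]

The cocycle $\mu^{|H|}$ is a coboundary and $F^\times$ is divisible. After rescaling the $b_h$ we may thus assume that $b_e=1$ and that the values of $\mu$ are roots of unity. Now $c_n^G(A)$ is the rank of the matrix which records the values of the monomials on the basis $b_h\otimes e_{ij}$, and the entries of this matrix lie in a cyclotomic field. So \emph{from now on we take $F=\C$}. In the setting of Theorem A we have $H=\{e\}$ and the entries are integers, so the reduction is valid for every field of characteristic zero.

Define a linear functional $\tau$ and a conjugate linear involution $*$ on $A$ by
\[
\tau(b_h\otimes X)=\delta_{h,e}\tr X,\qquad(b_h\otimes X)^*=b_h^{-1}\otimes\overline X^{\,t}.
\]
The following properties are checked on the basis.
\begin{itemize}
\item $(xy)^*=y^*x^*$, $\tau(x^*)=\overline{\tau(x)}$ and $\pr_g(x)^*=\pr_{g^{-1}}(x^*)$.
\item $\langle x,y\rangle=\tau(xy^*)$ is an inner product for which the $b_h\otimes e_{ij}$ are orthonormal. In particular, the symmetric bilinear form $\tau(xy)$ is nondegenerate.
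\item Left multiplication by $x$ on $A$ has trace $m|H|\tau(x)$. In particular, every automorphism of $A$ preserves $\tau$.
\end{itemize}

\begin{defn}
$K$ is the compact Lie group of all unitary automorphisms of $A$ which preserve each $A_g$. Its identity component is $K^\circ$, and $\nu=[K:K^\circ]$.
\end{defn}

Elements of $K$ preserve both $\tau(xy)$ and $\tau(xy^*)$, so they commute with $*$.

\section{Invariants of the graded automorphism group}\label{sec:inv}

\subsection{Calculation of $K$}

Let $L=U(m_1)\times\dots\times U(m_k)$ be the unitary group of $A_e$.

\begin{lem}\label{lem:K}
$K^\circ$ consists of the conjugations by elements of $L$. If $H=\{e\}$, then $\nu=|H_{\mathfrak g}|$.
\end{lem}

\begin{proof}
These conjugations form a connected subgroup of $K$. An element $\partial$ of the Lie algebra of $K$ is a derivation of the semisimple algebra $A$, so $\partial=\ad c$ for some $c\in A$. Since $\partial$ preserves each $A_g$, we may replace $c$ by $\pr_e(c)$. Since $\partial$ commutes with $*$, we have $\ad c=\ad(-c^*)$, and we may replace $c$ by $(c-c^*)/2$. Then $c$ lies in the Lie algebra of $L$. This proves the first claim.

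Let $H=\{e\}$. For each entry $s$ of $\mathfrak g$, let $1_s$ be the unit of the corresponding block of $A_e$. An element $\varphi\in K$ permutes the blocks, say $\varphi(1_s)=1_{\sigma(s)}$, and preserves their sizes. It maps $1_sA1_t\subseteq A_{s^{-1}t}$ onto $1_{\sigma(s)}A1_{\sigma(t)}$, so $\sigma(s)^{-1}\sigma(t)=s^{-1}t$. Hence $g=\sigma(s)s^{-1}$ does not depend on $s$, and $\varphi\mapsto g$ is a homomorphism $K\to H_{\mathfrak g}$. It is onto, as conjugations by permutation matrices show. Every $*$-automorphism of $M_m(\C)$ is conjugation by a unitary matrix, and it fixes all the $1_s$ exactly when this matrix lies in $L$. So the kernel is $K^\circ$.
\end{proof}

\subsection{Approximation of $t_n$}

For $x\in\C^m$ let $V(x)=\prod|x_j-x_l|^2$, the product being over the pairs $j<l$ in the same block. It has degree $\sum m_i(m_i-1)=a-m$. We use two classical formulas. Weyl's integration formula \cite{W} says that the Haar integral of a continuous class function $f$ on $L$ is
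\[
\int_Lf=\frac1{(2\pi)^m\prod m_i!}\int_{[-\pi,\pi]^m}f(\operatorname{diag}z)\,V(z)\,d\theta,\qquad z_j=\exp(\mathrm i\theta_j).
\]
Mehta's integral \cite[Chapter 17]{M}, applied to each block, gives
\begin{equation}\label{eq:mehta}
\int_{\R^m}\exp(-|x|^2/2)\,V(x)\,dx=(2\pi)^{m/2}\prod_{i=1}^k1!\,2!\cdots m_i!\,.
\end{equation}

\begin{prop}\label{prop:tn}
$t_n\sim\dfrac{|H|\beta}{\nu}\,n^{\frac{1-a}2}d^n$.
\end{prop}

\begin{proof}
Let $\chi$ be the character of $K$ on $A$. It is real because $K$ commutes with $*$, so $t_n=\int_K\chi^{n+1}$. If $|\chi(\varphi)|=d$, then the unitary operator $\varphi$ is scalar, and it is the identity because $\varphi(1)=1$. By compactness, $|\chi|\le d_0$ on $K\setminus K^\circ$ for some $0<d_0<d$. Conjugation by $u\in L$ has trace $|H|\,|\tr u|^2$. So Lemma \ref{lem:K} gives
\begin{equation}\label{eq:tJ}
t_n=\frac{|H|^{n+1}}{\nu}J_{n+1}+O(d_0^n),\qquad J_n=\int_L|\tr u|^{2n}\,du .
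\end{equation}

Apply Weyl's formula to $J_n$. The integrand is periodic and is unchanged when a constant is added to all the $\theta_j$. So we may set $\theta_m=0$ at the cost of a factor $2\pi$:
\[
J_n=\frac{m^{2n}}{(2\pi)^{m-1}\prod m_i!}\int_{[-\pi,\pi]^{m-1}}\Bigl(1-\frac4{m^2}\sum_{j<l}\sin^2\frac{\theta_j-\theta_l}2\Bigr)^nV(z)\,d\theta .
\]
Substitute $\theta=x\sqrt{m/(2n)}$. The $n$-th power tends to $\exp(-Q(x)/2)$, where
\[
Q(x)=\frac1m\sum_{j<l}(x_j-x_l)^2=|x|^2-\frac1m(x_1+\dots+x_m)^2 .
\]
It is at most $\exp(-2|x|^2/(\pi^2m))$, as one sees by keeping the terms with $l=m$ and using $|\sin(\theta_j/2)|\ge|\theta_j|/\pi$. Also $V(z)\le V(\theta)$, and $(2n/m)^{(a-m)/2}V(z)\to V(x)$. By dominated convergence the last integral is asymptotic to
\[
\Bigl(\frac m{2n}\Bigr)^{\frac{a-1}2}Z,\qquad Z=\int_{x_m=0}\exp(-Q(x)/2)\,V(x)\,dx_1\cdots dx_{m-1}.
\]
Both $Q$ and $V$ are constant along the direction $(1,\dots,1)$. Integrating first in this direction shows that the left side of \eqref{eq:mehta} equals $Z\sqrt{2\pi/m}$. Hence
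\[
J_n\sim m^{2n}\Bigl(\frac m{2n}\Bigr)^{\frac{a-1}2}\frac{\sqrt m}{(2\pi)^{\frac{m-1}2}}\prod_{i=1}^k1!\,2!\cdots(m_i-1)!=\beta\,n^{\frac{1-a}2}m^{2n-2}.
\]
Now use \eqref{eq:tJ} and $d=|H|m^2$.
\end{proof}

\section{Equivariant maps and graded polynomials}\label{sec:maps}

In this section we work with maps of exactly $d$ variables $y=(y_1,\dots,y_d)\in A^d$. Let $R$ be the algebra of graded polynomial maps $A^d\to A$. Let $E\supseteq R$ be the algebra of all equivariant maps $A^d\to A$ whose coordinates are polynomials in the coordinates of $y$. The function
\[
D(y)=\det\bigl(\tau(y_iy_j)\bigr)_{i,j=1}^d
\]
is $K$-invariant of degree $2d$. It is a nonzero constant multiple of $\det(y)^2$, where $\det(y)$ is the determinant of $y_1,\dots,y_d$ in a fixed basis of $A$. Our goal is the following bound.

\begin{prop}\label{prop:linear}
There is an integer $\kappa\ge1$ such that $D^j\psi\in R$ whenever $\psi\in E$ is homogeneous of degree $r$ and $j\ge\kappa(r+1)$.
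\end{prop}

\subsection{Alternating polynomials}

Let $\Omega\subset A^d$ be the set of orthonormal bases of $A$. The group $U(d)$ acts on $A^d$ by $(yu)_j=\sum_iy_iu_{ij}$. This action commutes with that of $K$, and $\Omega$ is a single $U(d)$-orbit.

\begin{defn}
$M$ is the space of maps $y\mapsto f(y;y)$, where $f(x;y)$ is a graded polynomial map $A^d\times A^d\to A$ which is multilinear and alternating in $x_1,\dots,x_d$. Further, $T$ is the algebra of scalar functions on $A^d$ generated by the traces $\tau(w)$, $w\in R$.
\end{defn}

Clearly $M$ is an ideal of $R$. It is stable under $U(d)$, since $f(yu;yu)=\det(u)f(y;yu)$. The algebra $T$ consists of $K$-invariant functions, and it contains $D$ and the constants.

\begin{lem}\label{lem:M}
The following statements hold.
\begin{enumerate}
\item $TM\subseteq M$.
\item For every $v\in\Omega$, the values at $v$ of the elements of $M$ fill out $A$.
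\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $f$ be as in the definition and let $w\in R$. Applying a linear operator to each argument of an alternating $d$-linear map on $A$ in turn, and summing, multiplies the map by the trace of the operator. Therefore
\[
m|H|\,\tau(w(y))\,f(x;y)=\sum_{i=1}^df(x_1,\dots,w(y)x_i,\dots,x_d;y).
\]
The right side is a graded polynomial map, and the left side is multilinear and alternating in $x$. Now put $x=y$.

(2) For $X\in M_m(\C)$ we have $\sum_{j,l}e_{jl}Xe_{lj}=\tr(X)1$. Since $A_e\subseteq M_m(\C)$, it follows that
\[
\langle z,v_i\rangle1=\sum_{j,l}e_{jl}\,\pr_e(zv_i^*)\,e_{lj}\qquad(z\in A).
\]
Write each of the constants $e_{jl}$ and $v_i^*$ as a linear combination of $v_1,\dots,v_d$, and replace it by the same combination of $y_1,\dots,y_d$. We obtain a graded polynomial map $q_i(z;y)$, linear in $z$, with $q_i(z;v)=\langle z,v_i\rangle1$. Then
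\[
f(x;y)=\sum_{\sigma\in S_d}\sgn(\sigma)\,q_1(x_{\sigma(1)};y)\cdots q_d(x_{\sigma(d)};y)
\]
is multilinear and alternating in $x$, and $f(v;v)=1$. So the element $f(y;y)y_i$ of $M$ takes the value $v_i$ at $v$.
\end{proof}

\subsection{The ring of traces}

\begin{lem}\label{lem:SW}
The restrictions to $\Omega$ of the elements of $T[D^{-1}]$ are uniformly dense in the space of continuous $K$-invariant functions on $\Omega$.
\end{lem}

\begin{proof}
We apply the Stone--Weierstrass theorem to the compact Hausdorff space $K\backslash\Omega$. We must check that our algebra separates $K$-orbits and is closed under complex conjugation.

Suppose that all elements of $T$ agree at $v,v'\in\Omega$, and let $\varphi$ be the unitary operator with $\varphi(v_i)=v_i'$. Consider the traces of $y_iy_j$, $y_iy_jy_l$ and $\pr_g(y_i)y_j$. By linearity, for all $x,x',z\in A$,
\begin{gather*}
\tau\bigl(\varphi(x)\varphi(x')\varphi(z)\bigr)=\tau(xx'z)=\tau\bigl(\varphi(xx')\varphi(z)\bigr),\\
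\tau\bigl(\pr_g(\varphi x)\varphi(z)\bigr)=\tau\bigl(\pr_g(x)z\bigr)=\tau\bigl(\varphi(\pr_gx)\varphi(z)\bigr).
\end{gather*}
By nondegeneracy, $\varphi$ is multiplicative and commutes with each $\pr_g$. Thus $\varphi\in K$.

For $y\in\Omega$ we have $\tau(y_iy_j^*)=\delta_{ij}$. Hence $y_j^*=\sum_ls_{jl}(y)y_l$, where $(s_{jl})$ is the inverse of the matrix $(\tau(y_jy_l))$ and so has entries in $T[D^{-1}]$. If $w\in R$, then $w(y)^*$ is a graded polynomial in $y_1^*,\dots,y_d^*$. Substituting and expanding, we see that $\overline{\tau(w(y))}=\tau(w(y)^*)$ agrees on $\Omega$ with an element of $T[D^{-1}]$. In particular $\overline{\tau(y_iy_j)}=\tau(y_j^*y_i^*)=s_{ij}(y)$, so the conjugate of $D^{-1}$ on $\Omega$ is $D$.
\end{proof}

\begin{lem}\label{lem:local}
For every $\psi\in E$ we have $D^j\psi\in M$ for all large $j$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:M}(1), $DM\subseteq M$. So it suffices to show that $M'=\bigcup_jD^{-j}M$ equals $E'=\bigcup_jD^{-j}E$.

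A polynomial which vanishes on $\Omega$ is zero, because $U(d)$ is Zariski dense in $M_d(\C)$. Thus $\int_\Omega\langle f(y),\psi(y)\rangle\,dy$, taken with the $U(d)$-invariant measure, is an invariant inner product on $E'$. Since $D(yu)=\det(u)^2D(y)$, both $M'$ and $E'$ are sums of finite dimensional $U(d)$-modules. The isotypic components of $E'$ are mutually orthogonal. They are also finite dimensional, since a $U(d)$-homomorphism from an irreducible module into $E'$ is determined by its composition with evaluation at one point of $\Omega$. Hence, if $M'\ne E'$, some isotypic component contains an element $\psi\ne0$ orthogonal to all of $M'$.

Let $f\in M$. For every $s\in T[D^{-1}]$ we have $sf\in M'$ by Lemma \ref{lem:M}(1), so
\[
\int_\Omega s(y)\,\langle f(y),\psi(y)\rangle\,dy=0 .
\]
The function $\langle f(y),\psi(y)\rangle$ is continuous and $K$-invariant. By Lemma \ref{lem:SW} we may let $s$ tend to its complex conjugate, and so it vanishes on $\Omega$. As $f\in M$ is arbitrary, Lemma \ref{lem:M}(2) shows that $\psi=0$ on $\Omega$, a contradiction.
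\end{proof}

\subsection{The final step}

Hilbert's finiteness theorem \cite{W} says that the polynomial invariants of a finite dimensional representation of a compact group form a finitely generated algebra. Thus the $K$-invariant polynomials on $A^d$ are generated by finitely many homogeneous invariants $p_i$ of positive degree. Moreover, $E$ is generated as a module over them by finitely many homogeneous maps $\psi_l$. To see this, apply the theorem to the direct sum of $A^d$ and the dual space of $A$, and take the part of degree one in the second summand.

\begin{proof}[Proof of Proposition \ref{prop:linear}]
By Lemma \ref{lem:local} there is $\kappa\ge1$ such that all the maps $D^\kappa p_i\cdot1$ and $D^\kappa\psi_l$ lie in $M$. A homogeneous $\psi\in E$ of degree $r$ is a linear combination of products $p_{i_1}\cdots p_{i_q}\psi_l$ with $q\le r$. Since $M$ is closed under multiplication, $D^{\kappa(q+1)}$ times such a product lies in $M$. Since $DM\subseteq M$, we get $D^j\psi\in M\subseteq R$ for all $j\ge\kappa(r+1)$.
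\end{proof}

\section{The codimension sequence asymptotics}\label{sec:codim}

We now return to multilinear maps. The group $S_n$ acts on $I_n$ and $C_n$ by permuting the variables.

\begin{prop}\label{prop:error}
There is $\varepsilon>0$ such that, for all large $n$,
\[
0\le t_n-c_n^G(A)\le(n+1)^{d^2}\,d^{n+1}\exp(-2\varepsilon^2n).
\]
\end{prop}

\begin{proof}
Let $\lambda\vdash n$. Place the $n$ variables in the boxes of the diagram of $\lambda$, and let $e_\lambda$ be the Young symmetrizer which first alternates the columns and then symmetrizes the rows. The irreducible $S_n$-module of shape $\lambda$ has multiplicity $\dim e_\lambda(I_n/C_n)$ in $I_n/C_n$. This is zero if $\lambda$ has more than $d$ rows. So write $\lambda=(\lambda_1,\dots,\lambda_d)$, allowing zero parts.

Given $f\in I_n$, alternate it in the columns, and then substitute $y_i$ for every variable in row $i$. The result is a map $\psi\in E$, homogeneous of degree $n$, whose full linearization is $e_\lambda f$. That is, $e_\lambda f$ is the multilinear component of the map obtained from $\psi$ by replacing each $y_i$ with the sum of the variables in row $i$. This has two consequences. First, the multiplicity of $\lambda$ is at most $d(n+1)^{d^2}$, which bounds the dimension of the space of polynomial maps $A^d\to A$ of degree $n$. Second, if $\psi\in R$ then $e_\lambda f\in C_n$.

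Each of the $\lambda_d$ columns of height $d$ contributes a factor $\det(y)$ to $\psi$. Hence $\psi=D^j\psi_0$, where $j=\lfloor\lambda_d/2\rfloor$ and $\psi_0$ is a polynomial map of degree $n-2dj$. As $D$ is invariant, $\psi_0\in E$. By Proposition \ref{prop:linear}, $\psi\in R$ provided that $j\ge\kappa(n-2dj+1)$. So $\lambda$ can occur in $I_n/C_n$ only if this inequality fails, and then
\[
\lambda_d\le2j+1<\frac{2\kappa}{2d\kappa+1}(n+1)+1 .
\]
Choose $\varepsilon>0$ with $\frac{2\kappa}{2d\kappa+1}<\frac1d-\varepsilon$. For large $n$, every $\lambda$ which occurs satisfies $\lambda_d\le(\frac1d-\varepsilon)n$.

The dimension of the irreducible module of shape $\lambda$ is the number of standard tableaux of that shape. A standard tableau is determined by the word in $\{1,\dots,d\}^n$ which records the row of each entry. So the sum of the dimensions, over all $\lambda$ which occur, is at most the number of words in which the letter $d$ appears at most $(\frac1d-\varepsilon)n$ times. By Hoeffding's bound for the tail of the binomial distribution \cite{Ho}, this number is at most $d^n\exp(-2\varepsilon^2n)$. Multiplying by the bound on the multiplicities completes the proof.
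\end{proof}

\begin{proof}[Proof of Theorems A and B]
By Propositions \ref{prop:tn} and \ref{prop:error}, the difference $t_n-c_n^G(A)$ is exponentially small compared with $t_n$. Therefore
\[
c_n^G(A)\sim t_n\sim\frac{|H|\beta}{\nu}\,n^{\frac{1-\dim A_e}2}(\dim A)^n .
\]
This is Theorem B. For an elementary grading we have $H=\{e\}$, and $\nu=|H_{\mathfrak g}|$ by Lemma \ref{lem:K}. This gives Theorem A.
\end{proof}

\section{Examples}

We close by comparing the constant with three cases known before \cite{KS}.

\begin{example}\label{ex:regev}
For the trivial grading of $M_m(F)$ we have $k=1$, $a=m^2$ and $H_{\mathfrak g}=\{e\}$. Theorem A gives
\[
\alpha=m^{\frac{m^2+4}2}\left(\frac1{\sqrt{2\pi}}\right)^{m-1}\left(\frac12\right)^{\frac{m^2-1}2}1!\,2!\cdots(m-1)!\,,
\]
which is Regev's constant \cite{Re3}. For $m=2$ it equals $4/\sqrt\pi$. The additional factor mentioned in the introduction would give $4/\sqrt{2\pi}$.
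\end{example}

\begin{example}
If $\mathfrak g$ lists each element of $G$ once, then $a=m=|G|$ and $H_{\mathfrak g}=G$. So $\alpha=m^{\frac m2+1}(4\pi)^{\frac{1-m}2}$, in agreement with \cite{HN}.
\end{example}

\begin{example}
If $A=F^\mu H$, then $m=a=\beta=1$. A graded automorphism multiplies each $b_h$ by the value at $h$ of a linear character of $H$, so $\nu=[H:H']$, where $H'$ is the commutator subgroup. Theorem B gives $c_n^G(A)\sim|H'|\,|H|^n$, in agreement with \cite{AK}.
\end{example}

\end{document}
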